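# Renormalization of the octagonal rhombus maps for all parameter values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rhombus with vertex angle $\pi/4$ is rotated through an odd multiple of $\pi/4$ about an arbitrary point, and then reduced modulo the lattice spanned by its sides. Lowenstein and Vivaldi renormalized this piecewise isometry for the angle $\pi/4$, on about one third of the circle of parameters. We renormalize it on the whole circle, for both angles $\pi/4$ and $3\pi/4$. The renormalization is eventually periodic exactly when the parameter lies in $\mathbb Q(\sqrt2)$. For every parameter almost all points are periodic, and the Hausdorff dimension of the remaining set is bounded away from 2. The proofs need no computer assistance.

## 1. Introduction

Most of what is known about the fine structure of piecewise isometries comes from induction. One passes to the first-return map on a smaller domain, and tries to recognize it as a member of a known family.

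For interval exchanges this is achieved by Rauzy induction [10]. Over a quadratic field only finitely many induced maps occur up to scale, by a theorem of Boshernitzan and Carroll [5]. The planar theory still proceeds model by model. Several individual rotations of the torus over quadratic fields are self-similar [1, 2, 7]. Parametric families have been renormalized by Hooper [6], Schwartz [11], and Bédaride and Bertazzon [3]; see also [4] for rotations of two half-planes through $\pi/4$.

Our starting point is the work of Lowenstein and Vivaldi [8]. They rotate a rhombus through $\pi/4$ about a point of its short diagonal, labelled by $s\in[0,2+2\sqrt2]$. For $s\in[0,\sqrt2]$, and by symmetry for the mirror interval, they induce a five-atom *base triangle*. They prove, with computer assistance, that this triangle is renormalizable, and that its renormalization is eventually periodic precisely when $s\in\mathbb Q(\sqrt2)$. The journal version of [8] and the sequel [9] add results for the angle $2\pi/5$. Apart from isolated values, we know of no treatment of the middle of the diagonal, of the maps without a fixed point in the rhombus, or of the angle $3\pi/4$.

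We remove all these restrictions. Theorem 1 renormalizes the map for every parameter and both angles. Theorem 2 extends the arithmetical criterion for self-similarity to the whole family. Theorem 3 shows that the aperiodic set has dimension less than $1.98$ for every parameter; in [8] this set is discussed only at self-similar parameters. The constant $1.98$ comes from a crude count and is not claimed to be sharp.

Two observations account for the new parameters. When the fixed point is near the centre, the rhombus induces a *twisted* version of the double strip of [8], in which orbits may jump from one strip to the other. Each shortening of the strips removes part of the twist, and none is left at the end. When the map has four atoms, we first enlarge the phase space, turning it into two overlapping triangles.

We borrow from [8] the use of two involutions, the base triangle, the recursive structure of strips, the shortening of untwisted double strips, and the contraction argument of section 5. We prove what we need of these in one system of coordinates.

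### 1.1 Structure of the paper

Sections 2–4 contain the definitions and the main results. Section 5 deduces theorem 2 from theorem 1. Sections 6 and 7 supply the geometric lemmas, and section 8 proves theorem 1. Section 9 estimates return times and proves theorem 3.

## 2. Definitions and notation

As in [8], let
$$\alpha=\sqrt2,\qquad \beta=\sqrt2-1,\qquad \omega=\sqrt2+1=\beta^{-1}.$$
The identity $\alpha\beta=1-\beta$ is used constantly.

### 2.1 Planar objects

The coordinates $x,y$ are the signed distances to two lines meeting at angle $\pi/4$, both positive in one of the acute sectors. Put
$$P=x+\alpha y,\qquad Q=\alpha x+y,\qquad\text{so that}\qquad x+P=\alpha Q,\quad y+Q=\alpha P.$$
We use six reflections. The table gives the values of $x,y,P,Q$ at the image point. Every identity between maps below follows from it by substitution.

| map | $x$ | $y$ | $P$ | $Q$ |
|---|---|---|---|---|
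| $\iota$ | $y$ | $x$ | $Q$ | $P$ |
| $r_m$ | $m-P$ | $y$ | $m-x$ | $\alpha m-Q$ |
| $k_m$ | $Q-\beta m$ | $m-P$ | $m-y$ | $x+\beta m$ |
| $d_m$ | $x$ | $\beta m-Q$ | $\alpha\beta m-P$ | $\beta m-y$ |
| $p_m$ | $\alpha m-x$ | $Q-m$ | $P$ | $y+m$ |
| $\ell_m$ | $P-m$ | $\alpha m-y$ | $x+m$ | $Q$ |

The maps $r_m$ and $\ell_n$ commute. The set
$$\Delta(m)=\{x>0,\ y>0,\ P<m\}$$
is an isosceles right triangle, whose only reflection symmetry is $r_m$. Its *standard involution* $\sigma_m$ equals $k_m$ on the *kite* $\{Q>\beta m\}$ and $d_m$ on the *corner* $\{Q<\beta m\}$.

Sets written in braces are understood to lie in the current domain. In a formula for a point depending on $\zeta=(x,y)$, the letters $P,Q$ denote the values at $\zeta$. We discard the countably many segments whose orbits meet the boundary of an atom.

### 2.2 Pairs and induction

A *pair* $\mathcal X$ is a finite union of polygons with two piecewise isometric involutions $G,H$. Its map is $\rho=GH$. Interchanging $G$ and $H$ replaces $\rho$ by a conjugate map, and we do so freely. The *chain* through $z$ is the sequence $\dots,HGz,Gz,z,Hz,GHz,\dots$.

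We write $\mathcal X\to\mathcal Y$ if there is a finite union of polygons $Y$ in $\mathcal X$, the *section*, with two properties:

- the first-return map to $Y$ has bounded return times and is conjugate, by a piecewise isometry, to the map of $\mathcal Y$;
- the orbits missing $Y$ are periodic, with bounded periods.

Thus the return orbits and finitely many periodic polygons tile $\mathcal X$. The relation is transitive.

The *$H$-transfer* on $Y$ sends $z$ to the first of the points $Hz,GHz,\dots$ that lies in $Y$. The $G$-transfer is defined likewise. In all our constructions a transfer takes an odd number of steps. The two transfers are then involutions, and their product is the first-return map.

To deal with chains missing $Y$, note that a chain which uses only two reflections, with non-parallel axes, is closed. Indeed the axes meet at a multiple of $\pi/8$. Whenever we show that chains are closed, the argument also bounds their lengths.

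## 3. The model

Let $\eta=\pm1$ and $\lambda=\eta\alpha$. On the square $(-\frac12,\frac12)^2$ define the pair $\mathcal R_\eta(\gamma)$ by
$$H(a,b)=(\lambda b-a+\gamma \bmod 1,\ b),\qquad G(a,b)=(b,a).$$
In the metric $2(a^2-\lambda ab+b^2)$ the square is a rhombus of width 1 and vertex angle $\pi/4$. The linear part of $\rho$ is a rotation through $\pi/4$ if $\eta=1$, and through $3\pi/4$ if $\eta=-1$.

This family accounts for every centre of rotation. Indeed the map
$$(a,b)\mapsto(b+\gamma_1,\ \lambda b-a+\gamma_2)\bmod\mathbb Z^2$$
is conjugated to ours, with $\gamma=\gamma_2-\gamma_1$, by the piecewise translation $a\mapsto a-\gamma_1\bmod 1$. Since $\gamma$ matters only modulo 1 and up to sign, we assume $0\le\gamma\le\frac12$.

The map $\rho(s)$ of [8] has its fixed point at distance $s$ from two sides of a rhombus of width $2\omega$. It corresponds to $\eta=1$ and $\gamma=\beta(1-\beta s)/\alpha$. The interval treated there is
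$$0.121\ldots=\beta^2/\alpha\le\gamma\le\beta/\alpha=0.292\ldots$$

### 3.1 The base triangle and the base pair

Let $m,n\ge0$, not both zero, and $L=m+\alpha n$. The *base triangle* $\mathcal T(m,n)$ has domain $\{x>0,\ y>0,\ Q<L\}$. One involution is the reflection $(x,y)\mapsto(x,L-Q)$. The other is

- $\sigma_n$ on $\{P<n\}=\Delta(n)$;
- $\ell_n$ on the pentagon $\{P>n,\ y<\alpha n\}$;
- $\sigma_m$ on $\{y>\alpha n\}$, which is $\Delta(m)$ in the coordinates $(L-Q,x)$.

This is the triangle $\widehat{\mathcal B}(l,h)$ of [8], with $m=2l-\alpha h$ and $n=\alpha h$.

The *base pair* $\mathcal B(m,n)$ has domain $\Delta(m)\sqcup\Delta(n)$, with $H=\sigma_m\sqcup\sigma_n$. On $\Delta(m)$,
$$
G=\begin{cases}\iota,\ \text{with values in }\Delta(n), & Q<n,\\ p_n, & Q>n,\ x<\alpha n,\\ r_{m+\alpha n}, & x>\alpha n.\end{cases}\tag{1}
$$
On $\Delta(n)$ the same rule holds with $m$ and $n$ interchanged.

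For both objects we call $m+n$ the *size* and $s=\alpha n/(m+n)\in[0,\alpha]$ the *shape*. Base pairs of equal size and of shapes $s$ and $\alpha-s$ differ only by labelling.

**Proposition 1.** $\mathcal T(m,n)\to\mathcal B(m,n)$.

*Proof.* Take the two triangles as section, and compute the transfer that begins with the reflection of the whole domain.

A point $\zeta\in\Delta(m)$ is sent to $\iota\zeta$. If $Q<n$, this lies in $\Delta(n)$. If $x>\alpha n$, it is the point $r_L\zeta$ of $\Delta(m)$. Otherwise it lies in the pentagon, and the chain returns at $\iota\ell_n\iota\zeta=p_n\zeta$.

A point $\zeta\in\Delta(n)$ with $Q>m$ is sent into the pentagon, and two more steps lead to $r_{n+\alpha m}\zeta$. This lies in $\Delta(n)$ if $x>\alpha m$. Otherwise it lies in the pentagon, and two further steps lead to $p_m\zeta$.

Chains confined to the pentagon use two perpendicular reflections. $\square$

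## 4. Main results

For $0<w<1$, define the integer $j(w)\ge0$ and the Lüroth-type map $F$ by
$$\beta^{j(w)+1}\le w<\beta^{j(w)},\qquad F(w)=\omega-\omega^{j(w)+1}w\in(0,\alpha].$$
The renormalization function $g$ and the scaling function $\kappa$ are
$$
\bigl(g(s),\kappa(s)\bigr)=\begin{cases}(\omega s,\ \beta), & 0\le s\le\beta,\\ \bigl(F(\omega s-1),\ \beta^{j(\omega s-1)+2}\bigr), & \beta<s<\alpha\beta,\\ \bigl(\omega^2(s-\alpha\beta),\ \beta^2\bigr), & \alpha\beta\le s\le\alpha/2.\end{cases}\tag{2}
$$
They are extended to $[0,\alpha]$ by $g(\alpha-s)=\alpha-g(s)$ and $\kappa(\alpha-s)=\kappa(s)$.

**Theorem 1.** *The pair $\mathcal R_\eta(\gamma)$ is renormalizable for both signs $\eta$ and all $\gamma$, in the following sense.*

*(i) For $0<\gamma<\beta/\alpha$, put $w=2\gamma/(2-\lambda)$. Then $\mathcal R_\eta(\gamma)\to\mathcal T\to\mathcal B$, where $\mathcal T$ and $\mathcal B$ have size $\beta^{j(w)+1}$ and shape $F(w)$. The section for $\mathcal T$ is a single triangle, and the conjugacy is an isometry.*

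*(ii) For $\beta/\alpha\le\gamma\le\frac12$, we have $\mathcal R_\eta(\gamma)\to\mathcal B$, where $\mathcal B$ has size 1. Its shape is $\alpha\omega\gamma-1$ if $\eta=1$, and $\alpha\beta\gamma+\beta$ if $\eta=-1$.*

*(iii) $\mathcal R_\eta(0)$ induces a double cover of $\mathcal B(1/\alpha,0)$, which induces a copy of itself scaled by $\beta^2$.*

*(iv) Every base pair of size $l$ and shape $s$ induces a base pair of size $\kappa(s)l$ and shape $g(s)$.*

In the notation of [8], part (i) says that for $\alpha<s<\omega$ the map $\rho(s)$ has a dressed subdomain congruent to
$$\widehat{\mathcal B}\bigl(\beta^j,\ \beta^jF(1-\beta s)\bigr),\qquad j=j(1-\beta s).$$
So theorem 1 of [8] now applies along the whole diagonal, except at the centre, which is the case studied in [1]. Part (iv) is a variant of that theorem with shorter steps. We need it in this form for theorem 3.

Following [9], we call the map *self-similar* if the sequence of shapes given by theorem 1 is eventually periodic. By (iii) we count $\gamma=0$ as self-similar.

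**Theorem 2.** *$\mathcal R_\eta(\gamma)$ is self-similar if and only if $\gamma\in\mathbb Q(\sqrt2)$.*

**Theorem 3.** *For both signs $\eta$ and every $\gamma$, the set of non-periodic points of $\mathcal R_\eta(\gamma)$ has Hausdorff dimension at most $\log 5.7/\log\omega<1.98$. In particular, almost every point is periodic.*

## 5. Lattice dynamics

*Proof of theorem 2, given theorem 1.* Let $\gamma\ne0$. The initial shape $s$ is a non-constant affine function of $\gamma$ over $\mathbb Q(\alpha)$. So we must show that $s$ is eventually periodic under $g$ if and only if $s\in\mathbb Q(\alpha)$.

Let a prime denote Galois conjugation. By (2), each branch of $g$ has the form $s\mapsto\pm\omega^es+c$, with $e\ge1$ and $c\in\mathbb Z[\alpha]$. Since $|\omega'|=\beta$, the numbers $|c'|$ have a common bound $C$.

If $s\in D^{-1}\mathbb Z[\alpha]$ for an integer $D$, its orbit stays in this module, and $|g(s)'|\le\beta|s'|+C$. The points $(g^i(s),g^i(s)')$ then form a bounded subset of a lattice, so the orbit is finite.

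Conversely, a periodic point is fixed by an expanding affine map over $\mathbb Q(\alpha)$. Hence it lies in $\mathbb Q(\alpha)$, and so do its preimages. $\square$

## 6. Triangles and strips

In this section $G$ is left undefined on a part of the domain, called the *free set*. By the transfer we mean the $H$-transfer on that set.

**Lemma 1.** *(i) Suppose that $m=\alpha M-N\ge0$ and $n=\alpha N-M\ge0$. On $\Delta(M)\sqcup\Delta(N)$ let $H=r_M\sqcup r_N$. Let $G$ exchange $z\in\Delta(M)$ with $\iota z\in\Delta(N)$ whenever both points exist. The free set consists of $\{Q>N\}\subset\Delta(M)$ and $\{Q>M\}\subset\Delta(N)$. In the coordinates $(y,M-P)$ and $(y,N-P)$ it is $\Delta(m)\sqcup\Delta(n)$, and the transfer is the involution (1).*

*(ii) On $\Delta(M)$ let $H=r_M$. If $G=\iota$ on $\{Q<M\}$, the transfer is $\sigma_{\beta M}$ in the coordinates $(Q-M,M-P)$. If instead $G=k_M$ on the kite, the transfer is $\sigma_{\beta M}$ in the coordinates $(\beta M-Q,x)$.*

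*In all cases the chains missing the free set are closed.*

*Proof.* (i) We have $M=\alpha m+n$ and $N=m+\alpha n$. The free point with new coordinates $\zeta\in\Delta(m)$ is $r_M\iota\zeta$. Along its chain, successive $H$-steps end alternately in $\Delta(M)$ and $\Delta(N)$, at the points
$$(y,x),\qquad (N-P,\ y),\qquad (Q-n,\ N-P),\qquad p_n\zeta,\qquad r_M\iota p_n\zeta.$$
The values of $Q$ at the first four are $P$, $\alpha N-Q$, $N+x-\alpha n$ and $n+y$. So the first and fourth are never free. The second is free when $Q<n$, and has new coordinates $\iota\zeta$. The third is free when $x>\alpha n$, and has new coordinates $r_N\zeta$. In the remaining case the fifth is free, with new coordinates $p_n\zeta$. Chains missing the free set are generated by $r_M$ and $\iota r_N\iota$.

(ii) Take $M=N$ in (i) and identify the two triangles. Then use $r_mk_mr_m=\iota$ and $r_md_mr_m=p_m$. The second statement is the first one conjugated by $r_M$. $\square$

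We record the numbers of $H$-steps and $G$-steps. They are $(2,1)$, $(3,2)$ and $(5,4)$ for the branches $\iota$, $r$ and $p$ in (i). They are $(2,1)$ and $(5,4)$ for the kite and the corner in (ii).

Now fix a width $w>0$, and define the *strip* $S(m)=\Delta(m)\cap\{x<w\}$. On $\Delta(m)$ let $H=\sigma_m$, and let $G=r_{m+w}$ on $\{x>w\}$. Denote by $\psi_m$ the transfer on $S(m)$. If $m\le w$, then $\psi_m=\sigma_m$.

Divide $S(m)$ into the *head* $\{Q<\beta m\}$, the *middle* $\{\beta m<Q<\beta m+w\}$ and the *tail* $\{Q>\beta m+w\}$. The tail is empty if $m\le w$. For $m>w$, put $m'=\beta(m-w)$. The isometry
$$\phi_m\zeta=(w-x,\ Q+m')$$
maps $S(m')$ onto the tail, and increases $P$ by $m-m'$. The next lemma is a form of the Arrowhead Lemma of [8].

**Lemma 2.** *For $m>w$, the map $\psi_m$ equals $d_m$ on the head, $k_m$ on the middle, and $\phi_m\psi_{m'}\phi_m^{-1}$ on the tail. The chains missing $S(m)$ are closed.*

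*Proof.* The head and the middle are invariant under $\sigma_m$. The triangle $\{x>w\}$ is a translate of $\Delta(m-w)$, on which $r_{m+w}$ and $k_m$ become $r_{m-w}$ and $k_{m-w}$. Its corner consists of the points
$$z_0(\zeta)=(y+w,\ m'-P),\qquad \zeta\in\Delta(m').\tag{3}$$
By lemma 1(ii), the $G$-transfer on this corner is $\sigma_{m'}$. Since $Q(z_0)=\beta m+w-x$, we have
$$Hz_0(\zeta)=z_0(r_{m'+w}\zeta)\ \text{ if }x>w,\qquad Hz_0(\zeta)=\phi_m\zeta\ \text{ if }x<w.\tag{4}$$
This is the configuration defining $\psi_{m'}$. After finitely many repetitions the length is at most $w$, so the lemma follows by induction. $\square$

## 7. Twisted double strips

Let $m>w>0$ and $\nu=\pm$. The *double strip* $\mathcal D^\nu(m,w)$ is the disjoint union of the *long strip* $S(m)$ and the *short strip* $S(m')$, with $H=\psi_m\sqcup\psi_{m'}$. The involution $G$ acts as follows.

- It exchanges each point of $\{P<m'\}\subset S(m)$ with the same point of the short strip.
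- On the *square* $\{m'<P<m'+w\}\subset S(m)$ it is $r_{m'+w}$, except that for $\nu=+$ it is $\ell_{m'}$ on the part $\{y<\alpha m'\}$.
- On the *rectangle* $\{P>m'+w\}\subset S(m)$ it is $q(x,y)=(x,\ m+\beta w-Q)$, which sends $P$ to $m+m'+w-P$.

If $m'\ge w$, then $y<\alpha m'$ throughout the square. If $m'<w$, the square is truncated by the line $y=0$.

Write $\phi=\phi_m$. To *twist* the double strip, choose a $\psi_{m'}$-invariant finite union of polygons $A\subset S(m')$. For $\zeta\in A$, redefine $H$ so that it exchanges the point $\zeta$ of the short strip with the point $\phi\psi_{m'}\zeta$ of the long strip. We allow $A=\emptyset$.

Substitution gives
$$q\phi=\phi d_{m'},\qquad qk_mq\phi=\phi k_{m'},\qquad k_mqk_m=\ell_{m'}.\tag{5}$$
Let $U$ be the part of the middle of $S(m)$ that lies in the rectangle. Note that $\{P<m'\}$ lies in the head, and that the tail lies in the rectangle. We draw two conclusions.

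**(a) The twist has no effect on the head and middle of the short strip.** The map $q\phi$ sends the middle of $S(m')$ onto $U\cap\{y<\alpha m'\}$. Let $\zeta$ lie in the head or the middle of $S(m')$. By (5), the points $\phi\zeta$ and $\phi\psi_{m'}\zeta$ are joined by $G$ or by $GHG$, respectively. If $\zeta\notin A$, they lie on a closed chain. If $\zeta\in A$, the chain leaving $\zeta$ by $H$ passes through $\phi\psi_{m'}\zeta$ and $\phi\zeta$, and returns to the short strip at $\psi_{m'}\zeta$.

**(b) On the part $C=\{Q>\beta m,\ y<\alpha m'\}$ of the square, $HGH=\ell_{m'}$.** Indeed $k_m$ maps $C$ onto $U\cap\{y>\alpha m'\}$, which is invariant under $q$.

Together, (a) and (b) describe all chains through $U$.

**Lemma 3.** *If $m'>w$, a twisted $\mathcal D^\nu(m,w)$ induces a twisted $\mathcal D^{-\nu}(m',w)$. If the first is untwisted, so is the second.*

*Proof.* Put $m''=\beta(m'-w)$, so that $\alpha\beta m=m'+m''+w$. As new long strip take the old short strip. As new short strip take $\phi_m\phi_{m'}S(m'')$.

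By (a), the $H$-transfer is $\psi_{m'}$ on the head and middle of the new long strip. On the rest of the section it is $H$ itself. It therefore has the required form, with twisting set $\phi_{m'}^{-1}A$.

Now start from $\zeta$ in the old short strip. The steps $G,H$ lead to $d_m\zeta$, where $P$ has the value $\alpha\beta m-P$. There are three cases.

- If $P>m''+w$, then $G$ returns to the old short strip at $d_m\zeta$. This is the reflection of the new rectangle.
- If $P<m''$, then $G$ leads to $qd_m\zeta=\phi_m\phi_{m'}\zeta$, in the new short strip.
- Otherwise $d_m\zeta$ lies in the square. We have
$$d_m\ell_{m'}d_m=r_{m''+w},\qquad d_mr_{m'+w}d_m=\ell_{m''}.$$
If $\nu=+$, then $G$ preserves $Q$, so the chain stays in the head and returns at $r_{m''+w}\zeta$. If $\nu=-$ and $y<\alpha m''$, it also stays in the head, and returns at $\ell_{m''}\zeta$. If $\nu=-$ and $y>\alpha m''$, it enters $C$. By (b) it then returns at $d_mr_{m'+w}\ell_{m'}r_{m'+w}d_m\zeta=r_{m''+w}\zeta$.

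These chains cover the head of $S(m)$. All other chains missing the section are closed, by (a) and (b). $\square$

For the last step we use an auxiliary pair. Let $0<n\le w$ and $L=n+\beta w$. The pair $\mathcal E^\nu(n,w)$ has domain $S(n+w)$. Its involution $G$ is $\sigma_n$ on $\{P<n\}$, and on $\{P>n\}$ it acts as on the square above, with $m'=n$. Its other involution is
$$H=\begin{cases}d_{\omega L},&Q<L,\\ \ell_n,&Q>L,\ y<\alpha n,\\ k_{\omega L},&Q>L,\ y>\alpha n.\end{cases}$$

**Lemma 4.** *If $m'\le w$, a twisted $\mathcal D^\nu(m,w)$ induces $\mathcal E^\nu(m',w)$. For all $0<n\le w$ and both signs, $\mathcal E^\nu(n,w)\to\mathcal T(\beta(w-n),n)$.*

*Proof.* For the first statement take the section $\{P<m'+w\}$ in the long strip. Here $L=\beta m$, and the rectangle consists of $U$ and the tail. The short strip has no tail, so (a) and (b) give the result.

For the second take the section $\{Q<L\}$. It is a triangle, on which $H$ is the reflection. It contains $\{P<n\}$, where $G=\sigma_n$.

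The set $\{y>\alpha n\}$ is a translate of $\Delta(w-n)$. There $G$ is the reflection and $H$ acts on the kite as $k_{w-n}$. By lemma 1(ii), the $G$-transfer on its corner is $\sigma_{\beta(w-n)}$ in the coordinates $(L-Q,x)$.

On the pentagon $\{P>n,\ y<\alpha n,\ Q<L\}$ we have $G=\ell_n$ if $\nu=+$. If $\nu=-$, then $r_{n+w}$ maps the pentagon into $\{Q>L\}$, because $\alpha(n+w)\ge2L$. The transfer is then $r_{n+w}\ell_nr_{n+w}=\ell_n$ again. The remaining chains use only $r_{n+w}$ and $\ell_n$. $\square$

**Proposition 2.** *Let $l=\alpha m+w$ and $j=j(w/l)$. A twisted $\mathcal D^\nu(m,w)$ induces a base triangle of size $\beta^{j+1}l$ and shape $F(w/l)$. This triangle is embedded isometrically in one of the two strips.*

*Proof.* Since $m>w$, we have $j\ge1$. As $\alpha m'+w=\beta l$, the successive lengths are $m_i=(\beta^il-w)/\alpha$. The first one not exceeding $w$ is $n=m_j$, and it is positive. Apply lemma 3 exactly $j-1$ times, and then lemma 4. The size obtained is $n+\beta(w-n)=\beta(\alpha n+w)=\beta^{j+1}l$. The shape is $(\beta^jl-w)/(\beta^{j+1}l)=F(w/l)$. $\square$

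## 8. Proof of Theorem 1

### 8.1 Three atoms: parts (i) and (iii)

Let $0\le\gamma<\beta/\alpha$, and put
$$w=\frac{2\gamma}{2-\lambda},\qquad u=\frac{1+w}2,\qquad v=\frac{1-w}2,\qquad m=\alpha v.$$
Then $w<1$. If $\eta=-1$, we have the stronger bound $w<\beta^2$, that is, $u<\alpha v$.

Move the origin to the fixed point $(w/2,w/2)$, so that the rhombus becomes $J^2$ with $J=(-u,v)$. Write a point as $(a_2,a_1)$, and extend it by $a_{i+1}+a_{i-1}=\lambda a_i$. Then $a_{i+4}=-a_i$.

The map $H$ is linear except on the two sets
$$X_+=\{a_0>v\},\qquad X_-=\{a_0<-u\}.$$
Chains missing these sets are closed. On $X_\epsilon$ put $t_i=\epsilon\eta^ia_i$, and define isometric coordinates $x,y$ by the first two of the equations
$$t_0=v+x,\qquad t_1=v-y,\qquad t_2=-v-(P-m),\qquad t_3=-v-(Q-\beta m).\tag{6}$$
The last two follow from $t_{i+1}+t_{i-1}=\alpha t_i$.

In these coordinates $X_+$ is given by $x>0$ and $P<m+w$, while $X_-$ is given by $x>w$ and $P<m$. In addition $y>0$ on $X_\eta$, and $y>-w$ on $X_{-\eta}$. The remaining inequalities in $a_1,a_2\in J$ follow from these; for $\eta=-1$ this uses $u<\alpha v$. The map $H$ replaces $t_0$ by $t_2+1$, so $H=r_{m+w}$ on both triangles.

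Let $N\in\{3,\dots,8\}$ be the first index with $a_N\notin J$. The $G$-transfer on $X_+\sqcup X_-$ replaces $(a_0,a_1,a_2)$ by $(a_N,a_{N-1},a_{N-2})$. We denote it again by $G$. By (6), it is given by the first applicable row of the following table.

| $N$ | condition | map | new sign |
|---|---|---|---|
| 3 | $Q>\beta m$ on $X_{-\eta}$; $Q>\beta m+w$ on $X_\eta$ | $k_m$ | $-\epsilon\eta$ |
| 4 | $x>w$ | $d_m$ | $-\epsilon$ |
| 5 | $\eta=1$ and $y>\alpha m$ | $(y-\alpha m,\ x+\alpha m)$ | $+$ |
| 5 | $\eta=-1$ and $y<0$ | $(-y,-x)$ | $+$ |
| 6 | $P>m$ | $\ell_m$ | $+$ |
| 7 | $Q>\beta m$ | $k_m$ | $+$ |
| 8 | always | $d_m$ | $+$ |

**The case $0<w<\beta$.** Here $m>w$. We show that the rhombus induces a twisted $\mathcal D^+(m,w)$. Since $\alpha m+w=1$, part (i) then follows from propositions 1 and 2.

As long strip take $S(m)\subset X_+$. For $\zeta\in S(m)$ put
$$\theta\zeta=(y+w,\ x-w)\in X_{-\eta}.$$
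These points fill the set $\{x>w,\ P<m,\ y<0\}$. As short strip take $\theta S(m')$.

First follow the chains that begin with $G$. By the table, $G=d_m$ on the head of the long strip and $G=k_m$ on its middle. Let $E_\pm$ be the two copies of $\{x>w,\ y>0,\ P<m\}$ in $X_\pm$. On them, $G$ acts as $\sigma_m$, possibly changing the copy, except on the band $\{\beta m<Q<\beta m+w\}$.

This band consists of the points $z_0(\zeta)$ of (3) with $\zeta\in S(m')$. In $E_{-\eta}$, the map $G$ joins $z_0(\zeta)$ to the point $\phi_m\zeta$ of the tail. In $E_\eta$, it joins $z_0(\zeta)$ to $d_mz_0(\zeta)=\theta\zeta$. If we forget the copy, the chains through $E_\pm$ become those of lemma 2. Hence the $G$-transfer is a twisted $\psi_m\sqcup\psi_{m'}$. The twisting set consists of the points whose chains change copy an odd number of times.

Next follow the chain leaving $\zeta\in S(m)$ by $H$. It begins
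$$\zeta\ \xrightarrow{HGH}\ \theta\zeta\ \xrightarrow{G}\ \chi\zeta=(P-m',\ m+\beta w-Q)\ \xrightarrow{H}\ q\zeta\in X_+,$$
unless it has already stopped at $\theta\zeta$. Both $G$-steps have $N=3$. For the first, this holds because $Q(H\zeta)>(m+w)/\alpha>\beta m+w$. For the second, note that $Q(\theta\zeta)=P+\beta w$, which exceeds $\beta m$ exactly when $P>m'$. There are four cases.

- If $P<m'$, the chain stops at $\theta\zeta$, in the short strip.
- If $P>m'+w$, it stops at $q\zeta$, in the long strip.
- If $\zeta$ is in the square and $y<\alpha m'$, then $q\zeta=\chi\ell_{m'}\zeta$. Retracing the first four steps, the chain returns at $\ell_{m'}\zeta$.
- If $\zeta$ is in the square and $y>\alpha m'$, then $m'<w$, which forces $\eta=1$. At $q\zeta$ we have $Q<\beta m+w$, $x<w$, $y<\alpha m$ and $P>m$, so $N=6$. The next two steps lead to $\ell_m\chi\zeta=\chi r_{m'+w}\zeta$, and the chain returns at $r_{m'+w}\zeta$.

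This is the second involution of $\mathcal D^+(m,w)$.

Chains confined to $E_\pm$ are closed by lemma 2. The chains just described cover the rest of $X_\pm$, with one exception. For $\eta=-1$ there remain the two rhombi $\{y<0,\ x<w\}$ and $\{y<0,\ P>m\}$ in $X_+$. They are exchanged by $H$ and each is reflected by $G$, so their chains are closed.

**The case $\beta\le w<1$.** This is the range treated in [8]. Here $\eta=1$ and $m\le w$. The map $G=k_m$ sends $X_-$ onto the triangle $\{Q>\beta m+w\}\subset X_+$. After inducing on $X_+$, the map $G$ acts on that triangle as its reflection. On the rest of $X_+$ we have $x<w$, and the rows $N\ge5$ apply.

Now conjugate by $r_{m+w}$. The triangle becomes $\{Q<L\}$, with $L=m+\beta w$. The row $N=5$ becomes $k_{\omega L}$, and $\ell_m$ is unchanged. The involution $\sigma_m$ given by $N=7,8$ is moved to $\{x>w\}$. Inducing on $\{x<w\}$ therefore gives $\mathcal E^-(m,w)$, with the involutions interchanged. By lemma 4 we obtain a base triangle of size $\beta$ and shape $\omega(1-w)=F(w)$.

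In both cases the base triangle is embedded isometrically. An interchange of its involutions is undone by conjugating with its reflection. This proves (i).

**The case $w=0$.** Now $X_\pm=\Delta(1/\alpha)$, and up to changes of copy $H=r_m$ and $G=\sigma_m$. This is a double cover of $\mathcal B(1/\alpha,0)$. It is specified by three bits $(e_r,e_k,e_d)$, which record the branches that change the copy. By lemma 1(ii) and the step counts following it, inducing on the two corners scales the system by $\beta$ and changes the bits to $(e_d,e_k,e_r)$. Two such inductions prove (iii).

### 8.2 Four atoms: part (ii)

Use the coordinates $x=\frac12+a$ and $y=\frac12-\eta b$ in $(0,1)^2$, and put $c=\gamma-\beta/\alpha\in[0,\beta/2]$. Then $H$ replaces $x$ by $c-P \bmod 1$. The map $G$ is $(x,y)\mapsto(1-y,1-x)$ if $\eta=1$, and $\iota$ if $\eta=-1$.

Put $M=1+c$ and $N=\omega-M$, so that $1\le M,N\le\alpha$. Cut the rhombus along $P=M$, and give the second piece the coordinates $(1-x,1-y)$. The two pieces are $\Delta(M)\cap\{x<1\}$ and $\Delta(N)\cap\{x<1\}$. They play symmetric roles, so we describe the first.

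On it, $H=r_c$ for $P<c$ and $H=r_M$ for $P>c$. Restore the missing *tip* $\{x>1\}=r_M\Delta(c)$. Let $H=r_M$ on all of $\Delta(M)$, and let $G$ act on the tip as its reflection $r_Mr_cr_M$. Do the same in $\Delta(N)$. The original map is the first-return map of the enlarged pair to the rhombus.

*Let $\eta=1$.* On $\{Q<N\}$, the map $G$ is $\iota$, with values in the second piece. So lemma 1(i) applies, with $m=\alpha M-N=\omega c$ and $n=1-\omega c$. In the coordinates $(y,M-P)$, the tip is the corner of $\Delta(m)$, and the map $(1-y,1-x)$ is $k_m$. Thus $G=\sigma_m$ on the free triangle, and we obtain $\mathcal B(\omega c,1-\omega c)$.

*Let $\eta=-1$.* On $\{Q<M\}$, the map $G$ is $\iota$, with values in the same piece. By lemma 1(ii), the $H$-transfer on $\{Q>M\}$ is $\sigma_{\beta M}$, in the coordinates $(Q-M,M-P)$. In these coordinates the tip is $\{Q>\beta N\}$, and its reflection is $p_{\beta N}$. On the rest, $G$ is $\iota$ with values in $\Delta(\beta N)$. We obtain $\mathcal B(\beta M,\beta N)$.

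In both cases the section contains the two tips. Replace each tip by its preimage under $GH$, which is $\Delta(c)$ or $\Delta(\beta-c)$. These preimages lie in the rhombus and outside the section. The new section therefore lies in the rhombus and has a conjugate return map. With a suitable labelling the shapes are $\alpha\omega c=\alpha\omega\gamma-1$ and $\alpha\beta M=\alpha\beta\gamma+\beta$. This proves (ii).

### 8.3 Base pairs: part (iv)

By symmetry we assume $m\ge n$. Put $b=\beta(m+n)$ and
$$\bar k=\iota k_n\iota:\ (x,y)\mapsto(n-Q,\ P-\beta n).$$

**Case A: $m\le\alpha n$, that is, $\alpha\beta\le s\le\alpha/2$.** We show that $\mathcal B(m,n)\to\mathcal B(m^*,n^*)$, with $m^*=\beta(\alpha m-n)$ and $n^*=\beta(\alpha n-m)$.

In the coordinates $(y,x)$, the two corners form the configuration of lemma 1(i), with $M=\beta m$ and $N=\beta n$. Take its free set as section. The $H$-transfer is then the involution (1) for $m^*,n^*$. The part of the section in $\Delta(m)$ consists of the points $d_m\zeta$ with $\zeta\in\Delta(m^*)$. From there,
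$$d_m\zeta\ \xrightarrow{GHG}\ \bar kd_m\zeta\ \xrightarrow{H}\ (n-\beta m-x,\ m^*+Q).$$
The last step is $k_m$, because $Q(\bar kd_m\zeta)=n-x>n-m^*\ge\beta m$.

The triangle $\{Q>n\}$ is $\Delta(\omega m^*)$ in the coordinates $(Q-n,m-P)$. There $G=p_n$ is the reflection, and $k_m$ is the kite map. The last point displayed is the point of its corner which has coordinates $\zeta$ in lemma 1(ii). So the $G$-transfer on the section is $\sigma_{m^*}$. The same argument applies in $\Delta(n)$.

A chain missing the section is either closed by lemma 1, or generated by $k_m$ and $\bar k$.

In the other two cases $m>\alpha n$, so $G$ maps all of $\Delta(n)$ into $\Delta(m)$. We first induce on $\Delta(m)$. On $\{Q<n\}$, the map $G$ then becomes $\bar k$ for $P>\beta n$ and $r_{\beta n}$ for $P<\beta n$.

**Case B: $m\ge\omega n$, that is, $s\le\beta$.** Put $w=\alpha n$ and $m'=\beta(m-w)=b-n\ge\beta n$. We show that $\mathcal B(m,n)\to\mathcal B(m',n)$. Consider the following points, each obtained from the one before by the map shown.

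| point | map | coordinates | value of $Q$ |
|---|---|---|---|
| $z_0$ | | $(y+w,\ m'-P)$ | $\beta m+w-x$ |
| $z_1$ | $k_m$ | $(w-x,\ Q+m')$ | $\beta m+w+y$ |
| $z_2$ | $p_n$ | $(x,\ y+b)$ | $b+Q$ |
| $z_3$ | $k_m$ | $(Q+\beta n,\ m'-P)$ | $\beta m+x$ |
| $z_4$ | $p_n$ | $(n-Q,\ x+\beta m-n)$ | $b-P$ |
| $z_5$ | $d_m$ | $\bar k\zeta$ | $n-x$ |

Place the point $\zeta\in\Delta(m')$ at $z_0(\zeta)$. Place the point $\iota\zeta\in\Delta(n)$ at $z_3(\zeta)$ if $P<\beta n$, and at $z_5(\zeta)$ if $P>\beta n$. These three sets are disjoint, and they form the section.

The $G$-transfer is $\sigma_{m'}$ on the first set, as in the proof of lemma 2. On the other two it is $\sigma_n$, because $z_4(\zeta)=z_3(r_{\beta n}\zeta)$ and $\bar kz_5(\zeta)=z_5(\bar k\zeta)$.

The $H$-transfer is as follows.

- From $z_0(\zeta)$ with $x>w$, one step leads to $z_0(r_{m'+w}\zeta)$, by (4).
- From $z_0(\zeta)$ with $x<w$ and $Q>n$, three steps lead to $z_0(p_n\zeta)$, since $z_2(\zeta)=z_1(p_n\zeta)$.
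- From $z_0(\zeta)$ with $Q<n$, the chain follows the table. It stops at $z_3$ if $P<\beta n$, and at $z_5$ otherwise.
- From $z_5(\zeta)$ with $P>m'$, one step leads to $z_4(\zeta)\in\{Q<n\}$, where $P$ has the value $\beta n+\alpha m'-y$. If $y<\alpha m'$, this point is $z_5(\ell_{m'}\zeta)$. If $y>\alpha m'$, the steps $r_{\beta n}$ and $d_m$ lead on to $z_5(x,\ n+\alpha m'-Q)$.

This is the involution (1) for $m',n$.

Consider a chain missing the section. If it meets $\{x>w\}$, it is closed by lemma 1(ii). If it meets $\{Q<n\}$ at $z=(x,y)$, then $P<\beta n$. Moreover $y<\beta m-n$, since otherwise $d_mz$ would lie in the section. Then $HGHz=(n-Q,\ \beta m+P)$, and $G$ sends this point to $HGH(r_{\beta n}z)$. So the chain closes after eight steps.

Finally, if $p_n$ joins a point $z\in\{Q<\beta m\}$ to $\{Q>\beta m\}$, then $d_mz\in\{Q<n\}$. Every remaining chain therefore uses only $p_n$ and $d_m$, or only $p_n$ and $k_m$.

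**Case C: $\alpha n<m<\omega n$, that is, $\beta<s<\alpha\beta$.** Put
$$w=n-\beta m,\qquad \mu=m-b,\qquad \mu'=\beta(\mu-w)=\beta(m-\alpha n)>0.$$
Then $b+w=\alpha n$, $\mu'+w=\beta n$ and $\alpha\mu+w=b$. We show that $\mathcal B(m,n)$ induces the untwisted $\mathcal D^-(\mu,w)$. Since $w/b=\omega s-1$, propositions 1 and 2 then give the middle line of (2).

The triangle $\{x>b\}$ is a translate of $\Delta(\mu)$. In its own coordinates $\zeta$, the map $G$ is $r_{\mu+w}$ on $\{x>w\}$, and $H$ is $k_\mu$ on the kite. For $\zeta$ in the corner, the steps $H,G,H$ give
$$(b+x,\ y)\to(\mu+w+Q,\ \mu-P)\to(w+\beta\mu-Q,\ b-w+x)\to(\mu+w-P,\ y).$$
The three new points have $x<b$ and $Q>n$. The map $G=p_n$ sends the last of them to the corresponding point for $d_\mu\zeta$. So the $H$-transfer on $\{x>b\}$ is $\sigma_\mu$.

Place the long strip at the points
$$z(\zeta)=(y+w,\ \mu-P)=\bar kd_m\zeta,\qquad\zeta\in S(\mu).$$
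They fill $\{x>w,\ \beta m<Q<n\}$. Since $p_nk_mz(\zeta)=(b+x,y)$, the $H$-transfer on this strip is $\psi_\mu$.

Next, the triangle $\{x>w,\ Q<\beta m\}$ is $\Delta(\omega\mu')$ in the coordinates $(y,x-w)$. There $H$ is the reflection and $\bar k$ is the kite map. By lemma 1(ii), the $H$-transfer on its corner $r_{\beta n}\Delta(\mu')$ is $\sigma_{\mu'}$. On this corner $G=r_{\mu'+w}$. Place the short strip at $r_{\beta n}S(\mu')$. Its $H$-transfer is then $\psi_{\mu'}$.

The steps $G,H$ lead from $z(\zeta)$ to $\zeta$ itself. There are three cases.

- If $P<\mu'$, the next step reaches the short strip at $r_{\beta n}\zeta$.
- If $\mu'<P<\mu'+w$, the chain returns at $z(r_{\mu'+w}\zeta)$.
- If $P>\mu'+w$, the next step reaches $\bar k\zeta=z(d_m\zeta)$. Here $d_m$ is the reflection of the rectangle, since $\alpha\beta m=\mu+\mu'+w$.

These chains cover $\{x<w,\ Q<\beta m\}=S(\mu)\cup d_mS(\mu)$. The rhombus $\{x<w,\ \beta m<Q<n\}$ is invariant under $k_m$ and $\bar k$. Any other chain missing the section is closed by lemmas 1 and 2, or uses only $k_m$ and $p_n$.

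The sizes and shapes found in the three cases are those of (2). This completes the proof of theorem 1. $\square$

## 9. Temporal scaling

*Proof of theorem 3.* By theorem 1(i)–(iii), it suffices to treat a base pair $\mathcal B_0$, which we scale to size 1. Let $\mathcal B_0\to\mathcal B_1\to\cdots$ be the inductions of section 8.3, and let $\beta^{N_i}$ be the size of $\mathcal B_i$.

Each step of $\mathcal B_i$ stands for a finite chain of $\mathcal B_0$. We say that a branch of $G$ or $H$ has *weight* at most $W$ if there are at most $W$ isometries $f$ with the following property. For each $z$ in the domain of the branch, every step of the corresponding chain has an endpoint among the points $f(z)$. Weights add when chains are concatenated.

Let $(\mathsf r,\mathsf p,\mathsf t,\mathsf k,\mathsf d)$ bound the weights of the branches $r,p,\iota,k,d$ in both triangles. We claim that for $\mathcal B_i$ we may take
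$$(\mathsf r,\mathsf p,\mathsf t,\mathsf k,\mathsf d)=5.7^{N_i}\,V,\qquad V=(8,4,5,4,10).\tag{7}$$
This holds for $i=0$. By linearity, it is enough to follow one induction starting from $V$.

*Case A.* The new weights are at most
$$(3\mathsf d+2\mathsf t,\ 5\mathsf d+4\mathsf t,\ 2\mathsf d+\mathsf t,\ 4\mathsf t+5\mathsf k+2\mathsf p,\ 4\mathsf t+8\mathsf k+5\mathsf p)=(40,70,25,48,72)\le5.7^2\,V.$$

*Case B.* Of the two chains used for the new branch $\iota$, one is an initial part of the other. The new weights are at most
$$\bigl(3\mathsf d+2\mathsf t,\ \max(2\mathsf k+\mathsf p,\mathsf d),\ 2\mathsf k+2\mathsf p+\mathsf d,\ \mathsf k+2\max(\mathsf r,\mathsf t),\ \max(5\mathsf r+4\mathsf k,\mathsf p)\bigr).$$
This equals $(40,12,26,20,56)$, which is at most $5.7\,V$.

*Case C.* Describe a strip by its *data* $(a;\mathsf r,\mathsf k,\mathsf d)$. Here $a$ is the weight of the chain leading from the strip to the triangle that defines $\psi$. The other entries are the weights of the three branches in that triangle. The head then has weight $2a+\mathsf d$, and the middle has weight $2a+\mathsf k$. By the proof of lemma 2, the tail has data
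$$(a+\mathsf k;\ \mathsf d,\ 2\mathsf r+\mathsf k,\ 5\mathsf r+4\mathsf k).$$
This rule multiplies the vector $(\frac12;1,1,3)$ by 3.

Say that a double strip has *level* $c$ if the following bounds hold.

- The head and the middle of the long strip have weights at most $4c$ and $2c$.
- Its tail and the short strip have data at most $3c\,(\frac12;1,1,3)$.
- The branches of $G$ on $\{P<m'\}$, the square and the rectangle have weights at most $4c$, $8c$ and $4c$. On the part $\{y>\alpha m'\}$ of the square we allow $14c$.

In case C the long strip has data $(8;8,4,28)$ and the short strip has data $(0;20,34,106)$. The three branches of $G$ have weights $44$, $68$ and $38$. So this double strip has level 12.

In lemma 3 the old square has no part $\{y>\alpha m'\}$. The new branches of $G$ have weights at most $12c$, $24c$ and $12c$, with $40c$ for the chains through $C$. So each shortening takes level $c$ to level $3c$.

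In lemma 4, the reflection of the base triangle gets weight at most $4c$. The pentagon gets at most $24c$, the kites $30c$, and the corners $78c$. The chains in proposition 1 then give a base pair with weights at most $c\,(32,60,4,30,78)$. After $j-1$ shortenings we have $c=12\cdot3^{j-1}$, and
$$3^{j-1}(384,720,48,360,936)\le5.7^{\,j+2}\,V,$$
because $5.7^3>185$. This proves (7).

Every non-periodic chain of $\mathcal B_0$ is a concatenation of the chains representing steps of $\mathcal B_i$. By (7), the non-periodic points are covered by $O(5.7^{N_i})$ sets of diameter $O(\beta^{N_i})$. Since $N_i\to\infty$, their Hausdorff dimension is at most $\log5.7/\log\omega$. The discarded segments have dimension 1 and do not affect this bound. $\square$
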